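\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Radial symmetry with unbounded nonlinearities]{Sharp integrability conditions for radial symmetry in diffusion equations with unbounded nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how much integrability of $f(u)$ forces a solution $u\in W^{1,p}_0$ of $-\Delta_p u=f(u)$ in a ball of $\R^n$ to be radial, when $f\ge0$ is an arbitrary Borel function. For all $n\ge2$ and $1<p<\infty$, the condition $f(u)\in L^s$ implies symmetry if and only if $s\ge s_*=np/(np-n+1)$. Among bounded solutions it does so if and only if $s\ge\min\{s_*,1+1/p\}$. Symmetry is proved by continuous Steiner symmetrization and a rigidity argument for Sobolev functions. The counterexamples are singular at one point or on a Cantor set.
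\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a ball in $\R^n$, $n\ge2$, and let $1<p<\infty$. We study the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta_p u:=-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=f(u)\quad&\text{in }\Omega,\\
u\ge0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $f:[0,\infty)\to[0,\infty)$ is a Borel function. A \emph{weak solution} is a nonnegative $u\in W_0^{1,p}(\Omega)$ such that $f(u)\in L^1(\Omega)$ and the equation holds in the sense of distributions.

For $p=2$ and Lipschitz $f$, positive classical solutions are radial by the theorem of Gidas, Ni and Nirenberg \cite{GNN}. For $f$ only locally bounded, symmetry of bounded solutions was obtained by Lions \cite{Li} when $p=n=2$, and by Kesavan and Pacella \cite{KP} when $p=n$. Serra \cite{Se} covered all $p\ge n$, and also $p<n$ provided that $\phi\le f\le\frac{np}{n-p}\phi$ for a nonincreasing $\phi$. Zhan \cite{Zh} has recently removed this last restriction. He shows, for a class of operators containing $\Delta_p$ and for every Borel $f\ge0$, that weak solutions of class $C^1(\overline\Omega)$ are radial.

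If $f$ is not locally bounded, or if $u$ is unbounded, a weak solution need not be $C^1$, and these theorems do not apply. Here we find the exact Lebesgue exponents for $f(u)$ at which symmetry is lost. Set
\[
s_*=\frac{np}{np-n+1}.
\]
Our results are the following.

\begin{thm}\label{main}
Let $\Omega$ be a ball in $\R^n$, $n\ge2$, let $1<p<\infty$, and let $f\ge0$ be a Borel function. Let $u$ be a weak solution of \eqref{eq} that satisfies one of the conditions
\begin{enumerate}
\item[(a)] $f(u)\in L^{s_*}(\Omega)$;
\item[(b)] $u$ is bounded and $f(u)\in L^{1+1/p}(\Omega)$.
\end{enumerate}
Then $u$ is radial and nonincreasing. It is $C^1$ away from the center, and $\frac{\partial u}{\partial r}<0$ in $\{0<u<\sup u\}$.
\end{thm}

\begin{thm}\label{sharp}
Let $\Omega$ be a ball in $\R^n$, $n\ge2$, and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] There are $f\ge0$, a point $a\in\Omega$ and a nonradial weak solution $u$ of \eqref{eq} with $f(u)\le C|x-a|^{-n/s_*}$. In particular, $f(u)$ is in weak $L^{s_*}$. If $p>n-1$, then $u\in C^0(\overline\Omega)$.
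\item[(b)] If $p\le n-1$ and $1<s<1+1/p$, there are $f\ge0$ and a nonradial weak solution $u\in C^0(\overline\Omega)$ of \eqref{eq} with $f(u)\in L^s(\Omega)$.
\end{enumerate}
In both cases $f$ is smooth on $[0,\sup u)$.
\end{thm}

Note that $1+1/p\le s_*$ exactly when $p\le n-1$. Hence, for all $n$ and $p$, \emph{the condition $f(u)\in L^s(\Omega)$ implies radial symmetry if and only if $s\ge s_*$, and it implies radial symmetry of bounded solutions if and only if $s\ge\min\{s_*,1+1/p\}$.} For the Laplacian the first threshold is $2n/(n+1)$. The second is $4/3$ in the plane and $3/2$ in every dimension $n\ge3$. The setting of \cite{Li,KP,Se} corresponds to $s=\infty$.

The proofs in \cite{Li,KP,Se} rest on the isoperimetric inequality and the Pohozaev identity; see \cite{DPV,CL} for anisotropic and quantitative versions. Like Zhan, we use instead the continuous Steiner symmetrization of Brock \cite{Br1,Br2}. Testing the equation with the symmetrized solution is Brock's idea, and treating a Borel $f$ by approximation with respect to the distribution of $u$ is Zhan's. Both authors then apply Brock's theory of local symmetry, which requires a continuous gradient. Lemmas \ref{reflect} and \ref{balls} below replace that theory by an argument valid for Sobolev functions.

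Unbounded nonradial solutions are known for $p=2$. R\'eba\"{\i} \cite{Re} constructed solutions with one singular point near the center, for the exponential nonlinearity in $\R^3$ (an example also attributed to Matano) and for some supercritical powers. Theorem \ref{sharp} (a) is a construction of this kind at the endpoint, for all $n$ and $p$. It starts from nonradial homogeneous solutions, which for $p=2$ go back to \cite{BV}. Theorem \ref{sharp} (b) needs a different mechanism. We glue infinitely many rescaled copies of one radial profile along a tree, and the solution attains its maximum on a Cantor set. The analysis by spherical harmonics on long cylinders and the use of a balancing condition are customary in gluing constructions; see for instance \cite{MP}.

Two quantities govern both examples. Write $x=r\theta$, and let $\av{\cdot}$ denote the mean over $\theta\in\Sph$. Given a function $w$ and a nonlinearity with primitive $F$, the \emph{flux} and the \emph{force} across the sphere of radius $r$ are
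\begin{equation}\label{QPhi}
\begin{split}
Q[w](r)&=-r^{n-1}\av{|\nabla w|^{p-2}w_r},\\
\Phi[w](r)&=r^{n-1}\bigl\langle|\nabla w|^{p-2}w_r\nabla w+\bigl(F(w)-\tfrac1p|\nabla w|^p\bigr)\theta\bigr\rangle.
\end{split}
\end{equation}
If $w$ is $C^2$ and has no critical points, the divergence theorem gives
\begin{equation}\label{cons}
Q[w]'=-r^{n-1}\av{\Delta_pw},\qquad \Phi[w]'=r^{n-1}\bigl\langle(\Delta_pw+F'(w))\nabla w\bigr\rangle.
\end{equation}

\begin{rem}
The force gives a heuristic explanation of the two exponents. A singularity can be held away from the center only if it carries a force. At a single point this requires $r^{n-1}|\nabla u|^p\gtrsim1$, which corresponds to $f(u)\gtrsim r^{-n/s_*}$. For a bounded solution one expects $|\nabla u|\lesssim1/r$ at scale $r$. If $p\le n-1$, the force must then be shared among at least $r^{p+1-n}$ balls of radius $r$. With $f(u)\approx r^{-p}$ on each of them, their contribution to $\int f(u)^s$ is $r^{p+1-ps}$.
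\end{rem}

From now on $\Omega$ is the unit ball centered at the origin, and $p'$, $s'$ are the conjugate exponents of $p$, $s$.

\section{Preliminaries and proof of Theorem \ref{main}}
The proof uses three lemmas. The first places $f(u)$ and $\nabla u$ in dual Lebesgue spaces. The second deduces from this a reflection property of $\nabla u$ along almost every line. The third shows that the components of the superlevel sets are then balls.

Let $u\not\equiv0$ be a weak solution. Since $f\ge0$, it has a $p$-superharmonic representative, which is lower semicontinuous, quasicontinuous and positive in $\Omega$ (see \cite{HKM}). We use this representative, extended by zero, and we fix a Borel representative of $\nabla u$. Then $u$ is absolutely continuous on almost every line of each direction, and the coarea formula holds. For a.e.\ $t>0$ the set $\{u=t\}$ is rectifiable, has finite $\Hn$ measure, and has normal $\nu=-\nabla u/|\nabla u|$ at $\Hn$-a.e.\ point (see \cite{MSZ}).

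\begin{lem}\label{grad}
Under the assumptions of Theorem \ref{main}, we have
\begin{equation}\label{dual}
f(u)\in L^s(\Omega)\quad\text{and}\quad\nabla u\in L^{s'}(\Omega),
\end{equation}
with $s=s_*$ in case (a) and $s=1+1/p$ in case (b).
\end{lem}

\begin{proof}
Let $\mu=f(u)\chi_\Omega$, and let $\psi$ solve $-\Delta\psi=\mu$ in $\Omega$ with zero boundary values. Then $\Delta_pu=\nabla\cdot\nabla\psi$. The global Calder\'on--Zygmund estimate of \cite{KZ} states that, if $u\in W^{1,p}_0(\Omega)$ and $\Delta_pu$ is the divergence of a field in $L^\gamma(\Omega)$, with $p'<\gamma<\infty$, then $|\nabla u|^{p-1}\in L^\gamma(\Omega)$.

In case (a), the Sobolev inequality gives $\nabla\psi\in L^\gamma$ for $\gamma=ns_*/(n-s_*)=p'n/(n-1)$. Since $(p-1)\gamma=s_*'$, we are done.

In case (b) we use the method of Hedberg and Adams \cite{Ad}. As $u$ is a bounded supersolution, Caccioppoli's inequality gives $\int_{B_\delta}\mu\le C\delta^{n-p}$ for every ball with $B_{2\delta}\subset\Omega$. Let $d(y)=1-|y|$, and let $M$ be the maximal function of $\mu$ at a point $x\in\Omega$. For dyadic numbers $\delta\le r$, the set $\{y\in B_r(x):\delta\le\min\{d(y),r\}<2\delta\}$ is covered by $C(r/\delta)^{n-1}$ such balls of radius $\delta/2$. So the integral of $\mu$ over this set is at most $Cr^{n-1}\min\{\delta^{1-p},rM\}$. The gradient in $x$ of the Green function of $\Omega$ is bounded by $C|x-y|^{-n}\min\{d(y),|x-y|\}$. Writing $\delta=2^{-j}r$, we obtain
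\begin{equation}\label{hedberg}
|\nabla\psi(x)|\le C\sum_{j\ge0}2^{-j}\sum_{r\text{ dyadic}}\min\{2^{j(p-1)}r^{1-p},rM\}\le C\sum_{j\ge0}2^{-j/p}M^{1/p'}.
\end{equation}
The maximal theorem gives $\nabla\psi\in L^{sp'}$. Hence $\nabla u\in L^{sp}$, and $sp=p+1=s'$.
\end{proof}

We next fix some notation for slices. Given a unit vector $e$, write $x=(y,x')$ with $y=x\cdot e$, and let $z=(x',t)\in\R^{n-1}\times(0,\infty)$. Let $v\in W^{1,p}_0(\Omega)$ be nonnegative. By the one-dimensional area formula, for a.e.\ $z$ the equation $v(y,x')=t$ has finitely many roots, $v_y\ne0$ at each of them, and they avoid any prescribed null set of $\R^n$. The \emph{slope} of a root is the vector
\[
\eta=(\eta',\eta_n)=(-\nabla_{x'}v,1)/v_y .
\]
Outside sets of arbitrarily small measure, $v$ and $\nabla v$ agree with a $C^1$ function and its gradient. So the implicit function theorem gives countably many $C^1$ functions $\gamma_k$ such that, for a.e.\ $z$, each root is some $\gamma_k(z)$ and has slope $\nabla\gamma_k(z)$. Two locally Lipschitz functions have the same gradient almost everywhere on the set where they agree. Therefore \emph{a linear relation between roots and locally Lipschitz functions of $z$ can be differentiated almost everywhere on the set where it holds.}

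Let $\mathfrak m[v]$ be the image of the measure $|\nabla v|^pdx$ under $x\mapsto(x',v(x))$. The set $\{v_y=0\}$ contributes a singular measure. The remaining part has density
\[
\mathcal E[v](z)=\sum_{\text{roots}}W(\eta),\qquad W(\eta)=(1+|\eta'|^2)^{p/2}|\eta_n|^{1-p}.
\]
The function $W$ is even, and it is strictly convex on $\{\eta_n>0\}$. Indeed, $\sqrt{1+|\eta'|^2}$ is strictly convex, while $(\xi,\eta_n)\mapsto\xi^p\eta_n^{1-p}$ is convex, strictly increasing in $\xi>0$ and strictly convex in $\eta_n$.

For a.e.\ $z$, the slice $\{y:u(y,x')>t\}$ is a finite union of intervals $(a_j,b_j)$ with disjoint closures. We denote the slopes of $a_j$ and $b_j$ by $\alpha_j$ and $-\beta_j$. Both $\alpha_j$ and $\beta_j$ lie in $\{\eta_n>0\}$.

\begin{lem}\label{reflect}
Let $u$ be a weak solution that satisfies \eqref{dual} for some $1\le s<\infty$. Then, for a.e.\ $e\in\Sph$ and a.e.\ $z$, we have $\alpha_j=\beta_j$ for all $j$. That is, $\nabla u(b_j,x')$ is the mirror image of $\nabla u(a_j,x')$ with respect to $e^\perp$.
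\end{lem}

\begin{proof}
By Fubini's theorem, the set $\{u_y=0,\ \nabla u\ne0\}$ is null for a.e.\ $e$. We fix such an $e$, so that $\mathfrak m[u]=\mathcal E[u]\,dz$.

Let $u^\sigma$, $\sigma>0$, be the continuous Steiner symmetrization of $u$ in the direction $e$. It acts separately on each slice of each superlevel set. Every interval is translated so that its midpoint is multiplied by $e^{-\sigma}$, and intervals that meet continue as a single one. Brock \cite{Br1,Br2} proved that, for nonnegative $v\in W^{1,p}(\R^n)$, the function $v^\sigma$ is equimeasurable with $v$, belongs to $W^{1,p}(\R^n)$, and satisfies
\begin{equation}\label{PS}
\int|\nabla v^\sigma|^p\le\int|\nabla v|^p .
\end{equation}
In our case the intervals stay in $\Omega$ and move with speed at most one. Hence $u^\sigma\in W^{1,p}_0(\Omega)$, and $|u^\sigma-u|(y,x')\le\int_{-\sigma}^\sigma|u_y(y+h,x')|\,dh$. It follows that
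\begin{equation}\label{speed}
\|u^\sigma-u\|_{L^{s'}}\le2\sigma\|\nabla u\|_{L^{s'}}.
\end{equation}

\emph{Step 1: the energy decreases by $o(\sigma)$.} Let $\tilde f\in C_c(\R)$ have primitive $\tilde F$ and bounded modulus of continuity $\varpi$. Since $\int_\Omega\tilde F(u^\sigma)=\int_\Omega\tilde F(u)$, we get from \eqref{speed}
\[
\Bigl|\int_\Omega\tilde f(u)(u^\sigma-u)\Bigr|\le\|\varpi(|u^\sigma-u|)\|_{L^s}\|u^\sigma-u\|_{L^{s'}}=o(\sigma).
\]
Such functions $\tilde f$ are dense in $L^s$ of the distribution of $u$, so $\|f(u)-\tilde f(u)\|_{L^s(\Omega)}$ can be made arbitrarily small. Using \eqref{speed} again, we find $\int f(u)(u^\sigma-u)=o(\sigma)$. By truncation and approximation, $u^\sigma-u\in W_0^{1,p}\cap L^{s'}$ is an admissible test function. Convexity now yields
\begin{equation}\label{small}
\int|\nabla u|^p-\int|\nabla u^\sigma|^p\le p\int|\nabla u|^{p-2}\nabla u\cdot\nabla(u-u^\sigma)=o(\sigma).
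\end{equation}

\emph{Step 2: localization of \eqref{PS}.} Take a cube $S\subset\R^{n-1}$ and $0<t_1<t_2$. Restrict $\min\{(u-t_1)_+,t_2-t_1\}$ to $\R\times S$, and extend it by even reflections to a function $v$ that is periodic in $x'$. For a cutoff function $\chi\ge0$ we have $(\chi(x'/k)v)^\sigma=\chi(x'/k)v^\sigma$. Apply \eqref{PS} to this product, divide by $k^{n-1}$ and let $k\to\infty$. The result is $\mathfrak m[u^\sigma]\le\mathfrak m[u]$ on the box $S\times(t_1,t_2)$. Neither measure charges the faces of a box, so the inequality holds on all Borel sets. In particular $\mathfrak m[u^\sigma]$ has no singular part, and $\mathcal E[u^\sigma]\le\mathcal E[u]$ a.e.

\emph{Step 3: conclusion.} Let $\sigma\to0$ along a sequence, and put $\vartheta=(1-e^{-\sigma})/2$. For a.e.\ $z$, no intervals have met when $\sigma$ is small. The roots of $u^\sigma$ are then $(1-\vartheta)a_j-\vartheta b_j$ and $(1-\vartheta)b_j-\vartheta a_j$. Differentiating these relations and using convexity in $\vartheta\in[0,1/2]$, we obtain
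\[
\mathcal E[u^\sigma]=\sum_j\bigl\{W((1-\vartheta)\alpha_j+\vartheta\beta_j)+W((1-\vartheta)\beta_j+\vartheta\alpha_j)\bigr\}\le\mathcal E[u]-2\vartheta D,
\]
where $D=\sum_j\{W(\alpha_j)+W(\beta_j)-2W(\frac{\alpha_j+\beta_j}2)\}\ge0$. By Step 2, Fatou's lemma applies to $(\mathcal E[u]-\mathcal E[u^\sigma])/\sigma$, and \eqref{small} gives $\int D\,dz=0$. The strict convexity of $W$ ends the proof.
\end{proof}

\begin{lem}\label{balls}
Under the assumptions of Lemma \ref{reflect}, for a.e.\ $t>0$ every connected component of the open set $\{u>t\}$ is a ball.
\end{lem}

\begin{proof}
Consider the Borel function
\[
\ell(x,e)=\sup\{l\ge0:\ u(x+he)>u(x)\text{ for a.e. }h\in(0,l)\},
\]
and put $x^*=x+\ell(x,e)e$. By Lemma \ref{reflect} and the area formula, for a.e.\ $e$ and a.e.\ $x$ with $e\cdot\nabla u(x)>0$ we have
\begin{equation}\label{chord}
\ell(x,e)>0,\qquad u(x^*)=u(x),\qquad\nu(x^*)=\nu(x)-2(\nu(x)\cdot e)e .
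\end{equation}
By Fubini's theorem and the coarea formula, a.e.\ level set $\Sigma=\{u=t\}$ has the following property: for $\Hn$-a.e.\ $x\in\Sigma$, \eqref{chord} holds for a.e.\ $e$ with $e\cdot\nu(x)<0$. We fix such a level.

For $x\in\Sigma$ and $\xi\in\R^n\setminus\{x\}$, define
\[
k(x,\xi)=\frac{2\nu(x)\cdot(x-\xi)}{|x-\xi|^2},\qquad N_x(\xi)=\nu(x)+k(x,\xi)(\xi-x).
\]
Thus $N_x(\xi)$ is the mirror image of $\nu(x)$ with respect to $(\xi-x)^\perp$. Say that $x,\xi\in\Sigma$ are \emph{related} if $\nu(\xi)=N_x(\xi)$. This relation is symmetric, and $k(x,\xi)=k(\xi,x)$ for related points. Since $\nabla_\xi k=-2N_x(\xi)/|x-\xi|^2$, we have
\begin{equation}\label{umbilic}
DN_x(\xi)\,\zeta=k(x,\xi)\,\zeta\quad\text{whenever }\zeta\perp N_x(\xi).
\end{equation}

Fix $\xi_1,\xi_2\in\Sigma$. On the set of points $x\in\Sigma$ related to both, the smooth fields $N_{\xi_1}$ and $N_{\xi_2}$ are equal to $\nu$. As $\Sigma$ is rectifiable, their tangential derivatives agree $\Hn$-a.e.\ on this set. By \eqref{umbilic}, $k(\xi_1,x)=k(\xi_2,x)$ a.e.\ there. Fubini's theorem on $\Sigma^3$ now shows that, for a.e.\ $x\in\Sigma$, the function $k(x,\cdot)$ is $\Hn$-a.e.\ equal to a constant $k(x)$ on the set of points related to $x$.

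By \eqref{chord}, $x^*$ is related to $x$. Moreover, an $\Hn$-null set is seen from $x$ in a null set of directions. Hence $k(x)>0$ and
\[
\ell(x,e)=-2\,\nu(x)\cdot e/k(x)\quad\text{for a.e.\ $e$ with }e\cdot\nu(x)<0.
\]
These are the lengths of the chords from $x$ of the ball $B^x$ with center $x-\nu(x)/k(x)$ and radius $1/k(x)$. So $u>t$ a.e.\ in $B^x$, and then everywhere in $B^x$ by the strong minimum principle. Also $u=t$ on a dense subset of $\partial B^x$, so $u\le t$ on $\partial B^x$ by lower semicontinuity. Thus $B^x$ is a component of $\{u>t\}$, for a.e.\ $x\in\Sigma$.

Finally, fix a direction $e$. For a.e.\ $t$ and a.e.\ line parallel to $e$, each interval of the slice of $\{u>t\}$ starts at one of these points $x$, with $e\cdot\nu(x)<0$. The interval therefore lies in $B^x$. Every component is open, and hence meets such a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
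By Lemma \ref{grad}, Lemmas \ref{reflect} and \ref{balls} apply. Fix $x_0\in\Omega$. For $0\le t<u(x_0)$, let $D_t$ be the component of $\{u>t\}$ that contains $x_0$. We have $D_0=\Omega$, and $D_t=\bigcup_{t'>t}D_{t'}$ by lower semicontinuity. So every $D_t$ is a ball $B(c(t),\rho(t))$.

Let $T<T'<u(x_0)$ and $t\le T$. The function $u-t$ is a nonnegative supersolution in $D_t$, and it exceeds $T'-T$ on the fixed ball $D_{T'}$. By the weak Harnack inequality, it has a positive lower bound on $B(c(t),\rho(t)/2)$ that does not depend on $t$. Comparison with a radial $p$-harmonic function gives
\[
u\ge t+c_0\operatorname{dist}(\cdot,\partial D_t)\quad\text{in }D_t,
\]
with $c_0>0$ independent of $t\le T$. Hence $B(c(t),\rho(t)-h/c_0)\subset D_{t+h}$ for all small $h>0$, uniformly in $t$, and $\rho$ is Lipschitz on $[0,T]$. The balls are nested, so $c$ is Lipschitz too.

Let $x\in\Omega\setminus D_T$, and let $t\le T$ be the first level with $x\notin D_t$. By the continuity of $c$ and $\rho$ we have $x\in\partial D_t$, and hence $u(x)\le t$. This proves that $\{u>T\}=D_T$. Since $x_0$ and $T$ are arbitrary, $\{u>t\}$ is a ball for all $t\in[0,\sup u)$, and its center $c(t)$ is locally Lipschitz.

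Each nonempty slice in a direction $e$ is now a single interval, with $a_1+b_1=2e\cdot c(t)$. We differentiate this relation and use Lemma \ref{reflect}. For a.e.\ $e$ we obtain $e\cdot c'(t)=0$ for a.e.\ $t$. Therefore $c\equiv c(0)=0$, and $u$ is radial and nonincreasing. Integrating the equation gives
\[
r^{n-1}|u_r|^{p-1}=\int_0^rf(u(\varrho))\varrho^{n-1}\,d\varrho .
\]
So $u_r$ is continuous for $r>0$. If it vanishes at some radius, then $u=\sup u$ in the ball of that radius.
\end{proof}

\section{Proof of Theorem \ref{sharp} (a)}\label{point}
In the rest of the paper $\tau=\log r$, a dot stands for $\partial_\tau$, and H\"older norms are taken in the variables $(\tau,\theta)$ of the cylinder. We write
\[
\Lambda=\Delta_{\Sph}+n-1 .
\]
A function of $\theta$ splits into its \emph{mode $0$} (a constant), its \emph{mode $1$} (a linear function) and its \emph{higher modes}. On these, $\Lambda=n-1$, $\Lambda=0$ and $\Lambda\le-(n+1)$, respectively. Suppose that $\psi$ has only higher modes and solves
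\[
(p-1)\ddot\psi+A_1(\tau)\dot\psi+A_0(\tau)\psi+\Lambda\psi=\varphi .
\]
Then $Z=\av{\psi^2}^{1/2}$ satisfies, wherever it is positive,
\begin{equation}\label{high}
(p-1)\ddot Z+A_1\dot Z+A_0Z-(n+1)Z\ge-\av{\varphi^2}^{1/2}.
\end{equation}
A positive strict supersolution of this ordinary differential operator thus gives a bound for $Z$. Schauder estimates on cylinders of unit length turn it into a $C^{2,1/2}$ bound for $\psi$.

\begin{proof}[Proof of Theorem \ref{sharp} (a)]
Let $m=(n-1)/p$. Given $b>0$, we introduce a new unknown $v\in(0,b]$, and we define $f$, by
\begin{equation}\label{change}
u=\int_v^b\varrho^{-m}\,d\varrho,\qquad f(u)=m\,v^{m-n}.
\end{equation}
Beyond the range of this change of variables we put $f=0$. A primitive of $f$ is $F(u)=v^{1-n}/p$. A computation gives $\Delta_pu+f(u)=-v^{m-n}\mathcal N[v]$, where
\[
\mathcal N[v]=v\Delta_pv-m(p-1)|\nabla v|^p-m .
\]
We have $\mathcal N[r]=0$, and the linearization of $\mathcal N$ at $v=r$ is
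\[
\mathcal L\zeta=(p-1)r\zeta_{rr}+r^{-1}\Lambda\zeta .
\]

\emph{Step 1: homogeneous solutions.} The map $h\mapsto\mathcal N[rh(\theta)]$ is smooth from a neighborhood of $1$ in $C^{2,1/2}(\Sph)$ to $C^{0,1/2}(\Sph)$, and its derivative at $1$ is $\Lambda$. The implicit function theorem gives smooth curves $h_\eps$ and $\xi_\eps\in\R^n$, with $h_0=1$, such that the mode $1$ of $h_\eps$ is $\eps\theta_1$ and $\mathcal N[rh_\eps]=\xi_\eps\cdot\theta$.

For $v=rh_\eps$, both $|\nabla u|^p$ and $F(u)$ are homogeneous of degree $1-n$. Hence $\Phi[u]$ is independent of $r$, and \eqref{cons} gives $\av{h_\eps^{-n}(\xi_\eps\cdot\theta)\nabla v}=0$. Since $h_\eps^{-n}\nabla v=\theta+O(\eps)$, it follows that $\xi_\eps=0$ for small $\eps$.

\emph{Step 2: the boundary condition.} Fix $\delta>0$ with $(p-1)\delta(1+\delta)<n+1$. Let $\chi\in C_c^\infty(\Omega)$ be radial and equal to $1$ near $0$. For small $a\in\R^n$, the map $T_a(x)=x+\chi(x)a$ is a diffeomorphism of $\overline\Omega$. For $\psi\in C^{2,1/2}((-\infty,0]\times\Sph)$ put $V=rh_\eps+r^{1+\delta}\psi$, and consider
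\[
(\eps,\psi,a,b)\longmapsto\Bigl(r^{-\delta}\,\mathcal N[V\circ T_a^{-1}]\circ T_a,\ V|_{\partial\Omega}-b\Bigr)\in C^{0,1/2}\times C^{2,1/2}(\Sph).
\]
This map is $C^1$ near $(0,0,0,1)$, because $T_a$ is a translation near the origin and $\mathcal N[rh_\eps]=0$. It vanishes at that point, and its derivative there with respect to $(\psi,a,b)$ is
\[
(\psi,a,b)\longmapsto\Bigl(r^{-\delta}\mathcal L(r^{1+\delta}\psi-\chi\,a\cdot\theta),\ \psi|_{\tau=0}-b\Bigr).
\]
We check that this is an isomorphism, using
\[
r^{-\delta}\mathcal L(r^{1+\delta}\psi)=(p-1)(\partial_\tau+1+\delta)(\partial_\tau+\delta)\psi+\Lambda\psi .
\]
On the higher modes, positive constants are strict supersolutions in \eqref{high}. So the Dirichlet problem on the half cylinder has exactly one bounded solution. On modes $0$ and $1$, all characteristic roots have negative real part. So each bounded right-hand side gives exactly one bounded solution on $(-\infty,0]$, with no boundary condition. The boundary value of mode $0$ determines $b$. The term with $a$ adds $(\chi-1)a\cdot\theta$ to $r^{1+\delta}\psi$, and hence the boundary value of mode $1$ determines $a$.

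For small $\eps\ne0$, the implicit function theorem now gives $v=V\circ T_a^{-1}$ with $\mathcal N[v]=0$ in $\Omega\setminus\{a\}$ and $v=b$ on $\partial\Omega$. It is comparable to $|x-a|$, and $|\nabla v|$ is close to $1$. In particular $0<v<b$ in $\Omega\setminus\{a\}$. The function $u$ in \eqref{change} satisfies
\[
|\nabla u|^p\le C|x-a|^{1-n},\qquad f(u)\le C|x-a|^{m-n}=C|x-a|^{-n/s_*}.
\]
Its flux across $\partial B_r(a)$ is $O(r^m)$, so $u$ is a weak solution in all of $\Omega$. It is continuous on $\overline\Omega$ when $m<1$, that is, when $p>n-1$. If $u$ were radial, we would have $a=0$, and $h_\eps=\lim_{r\to0}v(r\theta)/r$ would be constant. This is false, since $\eps\ne0$.
\end{proof}

\section{Preliminaries and proof of Theorem \ref{sharp} (b)}
In this section $p\le n-1$. We put
\[
\lambda=\frac{n-1}{p-1}>1,\qquad\Gamma(r)=\frac{r^{1-\lambda}}{\lambda-1},\qquad I\mu(x)=\int\frac{|\mu(y)|}{|x-y|^{n-1}}\,dy .
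\]
The function $\Gamma$ is $p$-harmonic away from the origin and has flux $1$.

We shall use the pointwise gradient estimate for the $p$-Laplacian. If $\mu$ is bounded and $v\in W_0^{1,p}(\Omega)$ solves $-\Delta_pv=\mu$, then
\begin{equation}\label{riesz}
|\nabla v|^{p-1}\le C(n,p)\,I\mu\quad\text{in }\overline B_{1/2}.
\end{equation}
This is proved in \cite{KM} for $p\ge2$ and in \cite{DM,DZ,NP} for $1<p<2$. The local estimates in these papers also contain an average of a small power of $|\nabla v|$. That term is controlled by $\|\mu\|_{L^1}\le CI\mu$, through the usual weak $L^{n/(n-1)}$ bound for $|\nabla v|^{p-1}$.

We need two more lemmas. The first describes $p$-harmonic functions in long annuli. The second provides the block that will be repeated at all scales.

\begin{lem}\label{long}
Given $C_0,\delta>0$, the following holds for all large $K$. Let $w$ be $p$-harmonic in $\{4/K<r<K/4\}$, with $|\nabla w|\le C_0r^{-\lambda}$ and $1/2\le Q[w]\le2$. Then $\|w-\av w\|_{C^{2,1}(\Sph)}\le\delta$. If in addition $|w|\le C_0\Gamma$, then $\|w-Q[w]^{1/(p-1)}\Gamma\|_{C^{2,1}(\Sph)}\le\delta$.
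\end{lem}

\begin{proof}
Take a sequence of such functions with $K\to\infty$. For the first assertion, subtract their means on $\Sph$. A subsequence converges in $C^1_{\rm loc}(\R^n\setminus\{0\})$ to a $p$-harmonic function $w$ with $|w-b|\le C\Gamma$ for some constant $b$. Under the additional assumption, $b=0$. By \cite{KV}, a $p$-harmonic function that is $O(\Gamma)$ at an isolated singularity differs there from a multiple $a\Gamma$ by a bounded function. Comparison with $(a\pm\eps)\Gamma+b\pm\eps$ gives $w=a\Gamma+b$. The fluxes converge, so $a>0$ and $a^{p-1}$ is their limit. Since $\nabla w\ne0$, the convergence near $\Sph$ is smooth.
\end{proof}

We now choose a radial profile by prescribing its flux. Let $\gamma=n-1-\frac{p-1}2>1$. Let $R$ be large and then $h>0$ small; both are fixed in the proof of Lemma \ref{block} and depend only on $n$ and $p$. Fix a smooth nondecreasing function $Q$ on $(0,R]$, with $Q=1$ on $(0,1]$ and $Q=R^\gamma$ on $[1+h,R]$. Given $L=R^J$, with $J\ge1$ an integer, extend $Q$ by
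\[
Q(Rr)=R^\gamma Q(r)\ \text{ for }1\le r\le L/R,\qquad Q(r)=Q_\infty:=L^\gamma\ \text{ for }r\ge L .
\]
Thus $Q$ varies only in the thin \emph{layers} $[R^j,(1+h)R^j]$, $0\le j<J$. Define
\[
G=(r^{1-n}Q)^{\frac1{p-1}},\qquad U(r)=\int_r^\infty G,\qquad P=r^{n-1}G^p=QG=r^{-\lambda}Q^{p'} .
\]
On $[1,L]$, the function $G$ is comparable to $r^{-1/2}$. We have $-\Delta_pU=g(U)$ for $r>0$, where $g(U(r))=r^{1-n}Q'(r)$. This defines a smooth function $g\ge0$ supported in $[U(L),U(1)]$. In \eqref{QPhi} we take the primitive $F$ of $g$ that vanishes below $U(L)$.

For $K\ge4$ let $r_-=1/K$ and $r_+=KL$. We always take $L$ so large that $P(r_+)=K^{-\lambda}L^{n-1-p/2}\ge1$. We work in the annulus $\mathcal A=\{r_-\le r\le r_+\}$, and we call $\{1/2\le r\le2L\}$ its \emph{core}. Constants denoted by $C$ do not depend on $K$ or $L$.

Let $\mathcal D$ be the set of data $(\phi^-,\phi^+,q_0,\Xi)$, with $q_0\in\R$ and $\Xi\in\R^n$, such that
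\[
\|\phi^\pm\|_{C^{2,1}(\Sph)}\le\eps^2,\qquad\av{\phi^-}=0,\qquad|q_0|\le\eps,\qquad|\Xi|\le\eps^2 .
\]
With the $C^{2,1/2}$ topology for $\phi^\pm$, this set is compact and convex. Our boundary conditions are
\begin{equation}\label{bc}
\left\{\begin{array}{ll}
Q[w]=1+q_0,\quad w-\av w=rG\phi^-\quad&\text{at }r=r_-,\\[2pt]
w=Q[w]^{1/(p-1)}\Gamma+rG\phi^+&\text{at }r=r_+.
\end{array}\right.
\end{equation}

\begin{lem}\label{block}
There is $\eps=\eps(n,p)\in(0,1/4)$ such that, for all $K$ and $L$ as above, there is a continuous map from $\mathcal D$ to $C^{2,1/2}(\mathcal A)$ whose values $w$ satisfy \eqref{bc} and the following properties.

(i) $\Delta_pw=0$ outside the core, $|\Delta_pw|\le Cr^{-n}Q$, and $|Q[w](r_+)/Q_\infty-1|\le\eps/2$.

(ii) $|w-U|\le rG$ and $w_r<0$. Moreover, $U(1)<w<U(r_-)$ at $r=1/2$, and $0<w<U(L)$ at $r=2L$.

(iii) If $\Phi[w](r_+)=\Xi$, then $-\Delta_pw=g(w)$ in $\mathcal A$.
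\end{lem}

\begin{proof}
Write $w=U+rG\phi$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. We look for $\phi\in C^{2,1/2}$, $q=q(\tau)\in C^{1,1/2}$ and $\xi\in\R^n$ such that
\begin{gather}
\text{the higher modes of }\ rG^{1-p}(\Delta_pw+g(w))\ \text{ vanish},\label{E2}\\
\Phi[w]/P=\bigl(\Xi+\chi(r/L)P(r_+)\xi\bigr)/P,\label{E1}\\
Q[w]/Q=1+q,\qquad Q^{-1}\partial_\tau(Qq)=r^nQ^{-1}\av{g(w)-g(U)}.\label{E0}
\end{gather}
In these unknowns, \eqref{bc} reads $q=1\cdot q_0$ and $\phi-\av\phi=\phi^-$ at $r_-$, and
\[
\phi-\frac{(1+q)^{1/(p-1)}-1}{\lambda-1}=\phi^+\quad\text{at }r_+ .
\]

We measure \eqref{E2} and the second equation in \eqref{E0} in $C^{0,1/2}$, and the other two equations in $C^{1,1/2}$. The function $\dot G/G$ is periodic in $\tau$ for $1\le r\le L$, and constant elsewhere. Also, $F(w)$ may be replaced by $F(w)-F(U)$ in $\Phi[w]$. Hence the system is its linearization at zero plus a remainder that is quadratically small, with Lipschitz constant $O(\|\phi\|+\|q\|)$, uniformly in $K$ and $L$. For small $\phi$ we have $g(w)=0$ outside the core. So the remainder in the second equation of \eqref{E0} is supported in the core. Since $P\ge1/C$ on $\mathcal A$, the term $\Xi/P$ has norm at most $C\eps^2$.

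Consider the linearized system with arbitrary right-hand sides, the one in the second equation of \eqref{E0} being supported in the core. Let $E$ be the sum of the norms of the right-hand sides and of all boundary data except $q_0$. We claim that there is a unique solution, and that
\begin{equation}\label{linear}
\|\phi\|+\|q\|+|\xi|\le C(|q_0|+E),\qquad|q(r_+)|\le\tfrac25|q_0|+CE .
\end{equation}
The modes decouple. Differentiating the equation of $U$, one finds that the linearization of $rG^{1-p}(\Delta_pw+g(w))$, written in terms of $c=r\phi$, is
\begin{equation}\label{lin}
(p-1)\frac rP(Pc_r)_r+\frac1r\Lambda c .
\end{equation}

\emph{Higher modes.} If $R$ is large, there is a smooth function $\beta(\tau)$ with $\beta(0)=0$ such that $\dot\beta$ has period $\log R$ and mean $1$, vanishes on the layers, and satisfies $0\le\dot\beta\le2$ and $(p-1)\ddot\beta\le1$. Then $e^\beta$ is comparable to $r$. Outside the layers $\dot P=-\lambda P$. So, if we replace $\Lambda$ by $-(n+1)$ in \eqref{lin} and take $c=e^\beta$, we get
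\[
\frac{e^\beta}r\Bigl\{(p-1)\bigl(\ddot\beta+\dot\beta^2-(1+\lambda)\dot\beta\bigr)-(n+1)\Bigr\}\le-n\frac{e^\beta}r .
\]
By \eqref{high}, the higher modes of $\phi$ have norm at most $CE$. Their Dirichlet problem is then solvable by the Fredholm alternative.

\emph{Mode $1$.} Let $\phi_1=\av{\phi\,\theta}$. Use $\av{\nabla_\theta\phi}=(n-1)\phi_1$ and $g(U)=(G^{p-1})'+(n-1)G^{p-1}/r$ in \eqref{QPhi}. One finds that the linearization of \eqref{E1} is
\[
-(p-1)(\dot\phi_1+\phi_1)=\chi(r/L)(r/r_+)^\lambda\xi+O(E).
\]
We integrate it forward from the given value at $r_-$, and obtain $\|\phi_1\|\le C(|\xi|+E)$. The coefficient of $\xi$ in $\phi_1(r_+)$ is
\[
-\frac1{p-1}\int_L^{r_+}\chi(r/L)(r/r_+)^{1+\lambda}\,\frac{dr}r ,
\]
which stays away from zero because $K\ge4$. So the condition at $r_+$ determines $\xi$, and $|\xi|\le CE$.

\emph{Mode $0$.} Let $a=\av\phi$ and $b=q/(p-1)+a\dot G/G$. In view of \eqref{lin}, the linearization of \eqref{E0} is
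\[
\dot a=-a-b+O(E),\qquad P^{-1}\partial_\tau(Pb)=\lambda a+O(E).
\]
Put $X=a+b$ and $Y=b+\lambda a$. Outside the layers we have $Y=q/(p-1)$, $\dot Y=O(E)$ and $\dot X=(\lambda-1)X+O(E)$. Outside the core $\dot Y=0$. The boundary conditions prescribe $Y(r_-)=q_0/(p-1)$ and $X(r_+)=O(E)$. Let $X_j,Y_j$ be the values at $r=R^j$. Integrating $Y$ forward and $X$ backward, we get
\begin{equation}\label{ends}
Y_0=\frac{q_0}{p-1}+O(E),\qquad X_J=O(E),\qquad\frac{q(r_+)}{p-1}=Y_J+O(E).
\end{equation}

Consider one period, first with $E=0$, and let $(a,b)$ be the value at $R^j$. Since $r^\lambda P$ is nondecreasing, the transfer matrix across the layer tends to $(a,b)\mapsto(a,R^{-\gamma p'}b)$ as $h\to0$. In this limit,
\begin{gather*}
Y_j=b+\lambda a,\qquad X_{j+1}=R^{\lambda-1}(a+R^{-\gamma p'}b),\\
X_j-Y_j=(1-\lambda)a,\qquad Y_{j+1}=\lambda a+R^{-\gamma p'}b .
\end{gather*}
The first line shows that $|a|+R^{-\gamma p'}|b|=o(1)(|Y_j|+|X_{j+1}|)$ as $R\to\infty$. We can therefore fix $R$ large, and then $h$ small, so that
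\[
|Y_{j+1}|+|X_j-Y_j|\le\tfrac18\bigl(|Y_j|+|X_{j+1}|\bigr)+CE,\qquad0\le j<J .
\]
Here the term $CE$ accounts for the right-hand sides, by variation of constants over one period. Let $S=\max_j|X_j|+\max_j|Y_j|$. Then
\[
\max_j|Y_j|\le|Y_0|+\tfrac18S+CE,\qquad\max_j|X_j|\le\max_j|Y_j|+\tfrac18S+CE .
\]
Hence $S\le\frac{16}5|Y_0|+CE$ and $|Y_J|\le\frac25|Y_0|+CE$. On $[r_-,1]$ we bound $X$ by integrating backward from $r=1$. Together with \eqref{ends}, this proves \eqref{linear}. For this two-point problem, existence follows from uniqueness.

\emph{The nonlinear system.} For small $\eps$, the contraction principle and \eqref{linear} give a solution with $\|\phi\|+\|q\|+|\xi|\le C\eps$, which depends continuously on the data. It solves the linear system with $E\le C\eps^2$, so $|q(r_+)|\le\eps/2$. Property (ii) and the bound for $\Delta_pw$ follow from the smallness of $\phi$.

By \eqref{E2}, \eqref{E0} and \eqref{cons}, we have $\Delta_pw+g(w)=\zeta(r)\cdot\theta$ for some vector $\zeta(r)$. Since $\nabla w=-G(\theta+O(\eps))$, the second identity in \eqref{cons} shows that $\zeta(r)=0$ wherever $\Phi[w]'(r)=0$. By \eqref{E1}, this is the case outside $[L,2L]$, which completes the proof of (i). If $\Phi[w](r_+)=\Xi$, then $\xi=0$, and so $\zeta\equiv0$.
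\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (b)]
Let $\eps$ be given by Lemma \ref{block}. We shall choose $K$ large, and then $L$ large depending on $K$ and $s$. Constants denoted by $C_K$ do not depend on $L$.

\emph{Step 1: the tree.} Define an integer $N$ and a ratio $\kappa$ by
\begin{equation}\label{Nk}
N=\lceil Q_\infty^{\,n-1-p}\log L\rceil,\qquad N\,2^{1-p}\kappa^{n-p}Q_\infty=1 .
\end{equation}
Since $p\le n-1$, we have $N\to\infty$ as $L\to\infty$, and $\kappa Q_\infty$ is comparable to $(\log L)^{-1/(n-p)}$. In particular $\kappa\le1/L$ for large $L$. As $ps<p+1$,
\begin{equation}\label{limits}
\kappa Q_\infty\to0\quad\text{and}\quad N\kappa^{n-ps}=\frac{2^{p-1}\kappa^{p+1-ps}}{\kappa Q_\infty}\to0\qquad\text{as }L\to\infty .
\end{equation}
Choose $z_1,\dots,z_N\in B_{K^{-2}}$ with mutual distances at least $K^{-2}N^{-1/n}/C$. Let $H\ge1$ be a constant, independent of $L$, to be fixed in Step 2. Define $r_*$ by $Q_\infty r_*^{1-n}=H\kappa^{p-1}$. Then
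\begin{equation}\label{rstar}
(\kappa r_*)^{n-1}=\frac{2^{p-1}}{HN},\qquad\Bigl(\frac{r_*}L\Bigr)^{n-1}=\frac{(\kappa L^{1/2})^{1-p}}H .
\end{equation}
So, for large $L$, we have $r_*\ge K^2L$, and $\kappa r_*$ is much smaller than the distances between the points $z_i$.

Let $\rho_k=\kappa^k/(2r_*)$. To each word $\omega\in\{1,\dots,N\}^k$, $k\ge0$, we attach a center $x_\omega$, by $x_\emptyset=0$ and $x_{\omega i}=x_\omega+\rho_kz_i$. The words that strictly extend $\omega$ are its \emph{descendants}.

Suppose that data $d_\omega\in\mathcal D$ are given for all words. Let $u_\omega$ be the corresponding functions of Lemma \ref{block}, and let $\sigma_\omega=-\Delta_pu_\omega$, extended by zero outside $\mathcal A$. Put
\begin{equation}\label{mu}
\mu(x)=\sum_{k\ge0}\sum_{|\omega|=k}2^{-k(p-1)}\rho_k^{-p}\,\sigma_\omega\Bigl(\frac{x-x_\omega}{\rho_k}\Bigr).
\end{equation}
The terms are supported in the rescaled cores, which are pairwise disjoint. Replacing each $\sigma_\omega$ by $C$ times the indicator function of the core, we obtain a majorant $\bar\mu\ge|\mu|$ that does not depend on the data. By \eqref{limits}, $\bar\mu\in L^s$.

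A ball of radius $\rho_k$ meets a bounded number of the disjoint balls $B(x_\omega,r_*\rho_k)$, $|\omega|=k$. By \eqref{Nk}, the integral of $\bar\mu$ over each of these is $O(\rho_k^{n-p})$, and outside them $\bar\mu=O(\rho_k^{-p})$. Hence $\int_{B_r(x)}\bar\mu=O(r^{n-p})$, with a constant depending on $L$. As in \eqref{hedberg}, we deduce that $I\bar\mu\in L^{p'}(\Omega)$.

Thus $\mu\in W^{-1,p'}(\Omega)$, and there is a unique $v\in W_0^{1,p}(\Omega)$ with $-\Delta_pv=\mu$. By dominated convergence, $\mu\in W^{-1,p'}$ and $v\in W^{1,p}_0$ depend continuously on $(d_\omega)$ in the product topology. Truncating the sum \eqref{mu} and passing to the limit in the same way, we see that \eqref{riesz} holds almost everywhere for $v$.

\emph{Step 2: gradient bounds.} For $|\omega|=k$, let $v_\omega(y)=2^kv(x_\omega+\rho_ky)$. Estimate \eqref{riesz} is invariant under this rescaling. The function $-\Delta_pv_\omega$ is the sum of three parts: $\sigma_\omega$, the terms of the descendants of $\omega$, and the remaining terms. The second part is supported in the balls $\overline B(z_i,2\kappa L)$, and the third one outside $B_{r_*}$.

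By Lemma \ref{block} (i), we have $\|\sigma_\omega\|_{L^1}\le CQ_\infty$, and $I\sigma_\omega\le C$ in $B_{1/4}$. Passing from the variables of $\omega i$ to those of $\omega$ multiplies $L^1$ norms by $2^{1-p}\kappa^{n-p}=1/(NQ_\infty)$. So the terms supported in $\overline B(z_i,2\kappa L)$ have total $L^1$ norm at most $C/N$.

We claim that the potential $I$ of the third part is at most $H\kappa^{p-1}=G(r_*)^{p-1}$ in $B_{r_*}$. For the empty word this part is zero. Assume the claim for $\omega$, and consider a point of $B(z_i,\kappa r_*)$ in the variables of $\omega$. There, the terms other than those of $\omega i$ and its descendants have potential at most
\[
H\kappa^{p-1}+C+\frac CN\sum_{j\ne i}|z_i-z_j|^{1-n}\le CK^{2(n-1)},
\]
once $L$ is so large that $H\kappa^{p-1}\le1$. In the variables of $\omega i$, this bound is multiplied by $(2\kappa)^{p-1}$. The claim follows if we choose $H=2^{p-1}CK^{2(n-1)}$.

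From these bounds, \eqref{riesz} and \eqref{rstar}, we obtain
\begin{align}
|\nabla v_\omega|&\le CG(r)&&\text{for }4K^{-2}\le r\le1/4\text{ and for }4L\le r\le r_*,\label{G1}\\
|\nabla v_\omega|&\le C_K&&\text{in }B_{1/4}\setminus\textstyle\bigcup_iB(z_i,\kappa r_*).\label{G2}
\end{align}

\emph{Step 3: new data.} We add a constant to each $v_\omega$, by setting $w_\emptyset=v_\emptyset-\av{v_\emptyset}(r_*)$ and
\begin{equation}\label{level}
w_{\omega i}(y)=2\bigl\{v_\omega(z_i+\kappa y)+\av{u_\omega-v_\omega}(r_-)-U(r_-)\bigr\}.
\end{equation}
Let $\hat d_\omega=(\hat\phi^-,\hat\phi^+,\hat q_0,\hat\Xi)$ consist of the data for which $w_\omega$ satisfies \eqref{bc}, together with $\hat\Xi=\Phi[w_\omega](r_+)$, computed with $F=0$. We show that $\hat d_\omega\in\mathcal D$.

The flux $1+\hat q_0$ is produced by the descendants. Each word contributes, in its own variables, the difference between its outer and inner fluxes. By Lemma \ref{block} (i), this differs from $Q_\infty-1$ by at most $\eps Q_\infty/2+\eps$. The $N^j$ descendants that are $j$ generations below $\omega$ are counted with the factor $(NQ_\infty)^{-j}$. Since $\sum_{j\ge1}Q_\infty^{-j}=1/(Q_\infty-1)$, we get
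\[
|\hat q_0|\le\frac{\eps Q_\infty/2+\eps}{Q_\infty-1}\le\eps .
\]
Adding the contribution of $\omega$ itself, we also see that $Q[w_\omega](r_+)/Q_\infty\in[1/2,2]$.

The function $w_\omega$ is $p$-harmonic for $2L<r\le r_*$. It minimizes the $p$-energy there, so its force (with $F=0$) does not depend on $r$, even if it has critical points. Evaluating at $r_*$ and using \eqref{G1} and \eqref{limits}, we find for large $L$
\[
|\hat\Xi|\le CP(r_*)=CQ_\infty G(r_*)\le C_K\kappa Q_\infty\le\eps^2 .
\]

Next, $|w_\omega|\le C_K$ at $r=r_*$. For the empty word this follows from \eqref{G1}. For the other words it follows from \eqref{level}, \eqref{G2} and Lemma \ref{block} (ii). Integrating \eqref{G1}, we get $|w_\omega|\le CU+C_K$ for $4L\le r\le r_*$. Since $U(K^2L)\to\infty$ as $L\to\infty$, we conclude that $|w_\omega|\le CU$ for $4L\le r\le K^2L$, if $L$ is large. We may now apply the first assertion of Lemma \ref{long} to $w_\omega(r_-y)/(r_-G(r_-))$ and the second to $w_\omega(r_+y)/(r_+G(r_+))$. The constant $C_0$ does not depend on $K$ or $L$. For large $K$ we obtain $\|\hat\phi^\pm\|_{C^{2,1}}\le\eps^2$.

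Hence $(d_\omega)\mapsto(\hat d_\omega)$ maps the compact convex set $\prod_\omega\mathcal D$ into itself. It is continuous, by Step 1, interior $C^{1,\alpha}$ estimates and the $C^{2,1}$ bounds just proved. The Schauder--Tychonoff theorem gives a fixed point, which we use from now on.

\emph{Step 4: the equation.} The functions $w_\omega$ and $u_\omega$ have the same $p$-Laplacian in $\mathcal A$. They have the same flux at $r_-$, and hence also at $r_+$. By \eqref{bc}, their difference vanishes at $r_+$ and is constant at $r_-$. Integration by parts gives
\[
\int_{\mathcal A}\bigl(|\nabla w_\omega|^{p-2}\nabla w_\omega-|\nabla u_\omega|^{p-2}\nabla u_\omega\bigr)\cdot\nabla(w_\omega-u_\omega)=0 .
\]
So $w_\omega=u_\omega$ in $\mathcal A$. In particular $\Phi[u_\omega](r_+)=\Xi$, and Lemma \ref{block} (iii) gives $\sigma_\omega=g(u_\omega)$. It follows that $\mu\ge0$ and $v\ge0$.

By \eqref{level} and induction, $w_\omega(y)=2^k(v(x_\omega+\rho_ky)-t_k)$, where $t_k$ depends only on $k=|\omega|$ and
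\[
t_{k+1}=t_k+2^{-k}U(r_-).
\]
These levels increase to a finite limit $t_\infty$. Define
\[
f(t)=\sum_{k\ge0}2^{-k(p-1)}\rho_k^{-p}\,g\bigl(2^k(t-t_k)\bigr).
\]
The $k$-th term is supported in $S_k=t_k+2^{-k}[U(L),U(1)]\subset(t_k,t_{k+1})$. So $f$ is nonnegative, and smooth on $[0,t_\infty)$.

On a core of generation $k$ we have $t_k<v<t_{k+1}$, by Lemma \ref{block} (ii). Therefore $\mu=f(v)$ there. In the region between this core and the $N$ cores of generation $k+1$ that it encloses, $v$ is $p$-harmonic. Its boundary values lie strictly between $S_k$ and $S_{k+1}$, again by Lemma \ref{block} (ii). By the maximum principle, $f(v)=0=\mu$ in this region. In the same way, $0\le v<\min S_0$ between $\partial\Omega$ and the first core.

These regions and the cores cover $\Omega$, except for the Cantor set
\[
\mathcal Z=\bigcap_k\bigcup_{|\omega|=k}\overline B(x_\omega,2L\rho_k),
\]
which is null because $N\kappa^n<1$. Thus $u=v$ is a weak solution of \eqref{eq}, and $f(u)=\mu\in L^s(\Omega)$.

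Finally, $t_k<u<t_\infty$ in $\overline B(x_\omega,2L\rho_k)\setminus\mathcal Z$ whenever $|\omega|=k$. Setting $u=t_\infty$ on $\mathcal Z$, we obtain a continuous function on $\overline\Omega$ that attains its maximum exactly on $\mathcal Z$. A Cantor set is not invariant under rotations, so $u$ is not radial.
\end{proof}

\end{document}
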